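\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\usepackage{mathtools,booktabs,xspace}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\MSO}{\mathsf{MSO}(<,+1)}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\ends}{\mathsf{ends}}
\newcommand{\rf}{\mathsf{ref}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wtgs}{\textsc{wtg}s\xspace}

\title{Approximability of Time-Bounded Costs: Monadic Logic and Games with Imperfect Information}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximability of Time-Bounded Costs}
\authorrunning{Claude}
\Copyright{Claude}
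\ccsdesc{Theory of computation~Timed and hybrid models}
\keywords{Weighted timed games, time-bounded verification, monadic second-order logic, approximation}
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
The value of a weighted timed game cannot be computed exactly, even with two clocks and a time bound. Under a time bound it is known to be approximable, for games with perfect information and a reachability objective.

We show that approximability over bounded time holds for an entire logic. We add durations, and hence costs, to the monadic second-order logic of order and metric, and let suprema and infima over predicates alternate freely. The value of every sentence can then be computed to any precision, although no bound is placed on how often predicates switch. As a consequence, optimal costs are approximable in time-bounded games with hidden clocks and arbitrary monadic objectives, when the controller observes the system periodically. The same holds for a controller with a positive latency, up to an arbitrarily small change in that latency. The proof rests on an effective regularity theorem for signals.
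\end{abstract}

\tableofcontents

\section{Introduction}

Weighted timed games (\wtgs) \cite{ABM04,BCFL04} model the optimal control of real-time systems. They are played on a timed automaton \cite{AD94} whose locations charge a cost per unit of time. Player $\Min$, the controller, tries to meet her objective cheaply, and player $\Max$, the environment, opposes her. The \emph{Value Problem} compares the optimal cost with a threshold. The \emph{Approximation Problem} asks for this cost up to a given error $\eps$.

Bouyer, Jaziri and Markey \cite{BJM15} proved the Value Problem undecidable with three clocks. Approximation is possible for almost divergent games \cite{BJM15,BMR18}, but Guilmant and Ouaknine \cite{GO24} showed that it is impossible in general. Guilmant, Ouaknine, Vialard and Wuttke \cite{GOVW} then proved the Value Problem undecidable with two clocks, \emph{even under a time bound}.

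This last result is a setback for time-bounded verification \cite{OW10}. Without costs, bounding time is a remarkably general remedy. Ouaknine, Rabinovich and Worrell \cite{ORW09} showed that it makes the whole monadic second-order logic of order and metric, $\MSO$, decidable, and with it language inclusion and Metric Temporal Logic. Games with $\MSO$ objectives follow suit \cite{JORW10}. With costs, the remedy fails. It is natural to ask how much of the theory comes back if an error $\eps$ is tolerated.

Vialard and Ouaknine \cite{VO26} recently gave a first answer: the value of a time-bounded weighted timed game is approximable. In their setting, the relevant past is summed up by a location and finitely many clock values. This is no longer so when clocks are hidden from the controller, or when the objective is a metric formula. The whole of the last time unit may then matter, and it may contain any number of events, arranged on any number of scales.

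\begin{figure}[h]
\centering
\begin{tabular}{lll}
\toprule
Over bounded time, with costs & Exact & Approximate\\
\midrule
Perfect-information \wtgs & Undec.\ \cite{GOVW} & Decidable \cite{VO26}\\
$\MSO$ with durations & Undec.\ \cite{ZHS93,KR03} & \textbf{Decidable}\\
Comparison of weighted timed automata & & \textbf{Decidable}\\
Hidden clocks, $\MSO$ objectives, sampling or latency & & \textbf{Decidable}\\
\bottomrule
\end{tabular}
\caption{Landscape of time-bounded problems with costs. Bold entries are proved here.}
\end{figure}

\subsection*{Contributions}

We show that the whole logic comes back. We extend $\MSO$ with the duration $\int X$ of a predicate, with linear operations, and with arbitrarily nested suprema and infima over predicates. Over bounded time, the value of every sentence is approximable (\cref{thm-main}). Moreover, every behaviour is indistinguishable, up to $\eps$, from one with a computably bounded number of switches (\cref{thm-few}). We derive approximation algorithms for games with imperfect information (\cref{thm-games}), for the comparison of weighted timed automata, and for duration constraints (\cref{cor-appl}).

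Our games require periodic observation or a positive latency. They therefore complement those of \cite{VO26}, where reactions are instantaneous. We leave open the combination of instantaneous reactions with imperfect information.

The closest earlier results are the following. Colcombet and Daviaud \cite{CD13} compare distance automata approximately, using Simon's factorisation forests. This amounts to one quantifier alternation, on untimed words. Fr\"anzle and Hansen \cite{FH05} give a Lipschitz semantics to the Duration Calculus and relate its dense and discrete versions. That calculus does not quantify over predicates. Dreier, Ganian and Hamm \cite{DGH} approximately evaluate second-order queries with weight comparisons, on a given graph. We borrow the stacking of time units from \cite{ORW09}, the use of factorisation forests for approximation from \cite{CD13}, the energy argument from Szemer\'edi's regularity lemma, and Whitney and Vitali coverings from harmonic analysis.

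\section{Definitions}

Fix a time bound $T\in\mathbb N$. A \textbf{predicate} is a subset of $[0,T)$ that is a finite union of intervals of any kind, including single points. The logic $\MSO$ has atoms $x<y$, $y=x+1$ and $x\in X$, Boolean connectives, and quantifiers over points and over predicates.

\begin{definition}
\textbf{Terms} are given by the grammar
\[\tau ::= [\psi] \;\mid\; \textstyle\int X \;\mid\; \tau+\tau \;\mid\; q\tau \;\mid\; \max(\tau,\tau) \;\mid\; \sup_X\tau\,,\]
where $q\in\mathbb Q$ and $\psi$ is an $\MSO$ formula without free point variables. The value of $[\psi]$ is $1$ if $\psi$ holds and $0$ otherwise, $\int X$ is the Lebesgue measure of $X$, and $\sup_X$ ranges over all predicates.
\end{definition}

Constants, $\min$ and $\inf$ are derived. Every term has a computable bound. We can thus write $\sup_{X:\psi}\tau$ for $\sup_X(\tau-M[\neg\psi])$ with $M$ large, and dually for $\inf$.

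\begin{definition}
A \textbf{game with imperfect information} is given by $T$ and a payoff term $\tau(U,Y)$. Here $U$ (the commands of $\Min$) and $Y$ (her observations, chosen by $\Max$) are tuples of predicates. A \textbf{strategy} is a map $\sigma$ from values of $Y$ to values of $U$.
\begin{itemize}
\item It has \textbf{latency} $d$ if, for all $x\le T$, the restriction of $\sigma(Y)$ to $[0,x)$ depends only on the restriction of $Y$ to $[0,x-d)$.
\item It is \textbf{$(n,l)$-sampled} if, for all $i$, the restriction of $\sigma(Y)$ to the slot $[i/n,(i+1)/n)$ depends only on the restriction of $Y$ to $[0,(i-l)/n)$.
\end{itemize}
We write $\Val^d$ and $\Val^{n,l}$ for $\inf_\sigma\sup_Y\tau(\sigma(Y),Y)$, with $\sigma$ ranging over the respective class.
\end{definition}

\begin{example}\label{ex-plant}
Let the system be a nondeterministic timed automaton with a rate $w(\ell)\in\mathbb Z$ on each location. Some transitions synchronise with $U$, some are recorded in $Y$, and the others are hidden, as are locations and clocks. A run with at most one transition per instant is described by a tuple $H$ of predicates, including the set $H_\ell$ of instants spent in $\ell$. That $H$ is a run consistent with $U$ and $Y$ is expressed by an $\MSO$ formula $\mathsf{run}$, as in \cite{ORW09}. For any $\MSO$ objective $\psi$, take
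\[\tau(U,Y)=\sup_{H:\mathsf{run}}\Big(\sum_\ell w(\ell)\textstyle\int H_\ell+M[\neg\psi]\Big).\]
If the system never blocks, $M$ is large and $\Min$ can enforce $\psi$, the value is the optimal worst-case cost of doing so. Non-negative transition weights can be added up to any given cap, since $\MSO$ counts up to any constant.
\end{example}

\section{Approximability}

\begin{restatable}{theorem}{thmMain}\label{thm-main}
Given a closed term, a time bound $T$ and a rational $\eps>0$, one can compute a rational within $\eps$ of the value of the term.
\end{restatable}

\begin{restatable}{theorem}{thmFew}\label{thm-few}
Given terms $\tau_1,\dots,\tau_p$, a time bound $T$ and a rational $\eps>0$, one can compute $N$ with the following property. Every assignment of the free variables can be replaced by one whose predicates are unions of at most $N$ intervals, without changing any $\tau_i$ by more than $\eps$.
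\end{restatable}

\subsection{Overview of the proof}

One cannot simply put time on a grid, because each quantifier may switch much faster than the previous ones. A term may also depend on every scale of its argument. Think of the largest total length of disjoint intervals in each of which $X$ occupies about a third of the time.

In \cref{sec-interlude} we introduce \emph{expressions}, which describe such quantities without quantifying over predicates. In \cref{sec-regularity} we prove a regularity theorem: every signal follows a \emph{pattern} from a computable finite set, and that pattern almost determines the values of any given expressions. In \cref{sec-quantifiers} we show that the ability to colour a signal so that it follows a pattern is again measured by an expression. This removes quantifiers one at a time.

The difficulty lies in the regularity theorem. Its decomposition is homogeneous only up to some $\eta$, and its depth is much greater than $1/\eta$. We must therefore avoid paying an error $\eta$ at each level. \Cref{lem-pack} shows that each instant of time pays it only once.

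\subsection{Games, automata and duration constraints}

\begin{theorem}\label{thm-games}
Given a game with imperfect information and a rational $\eps>0$, one can compute:
\begin{enumerate}
\item for any $n\ge1$ and $l\ge0$, a rational within $\eps$ of $\Val^{n,l}$;
\item for any rationals $0\le d<d'$, a rational $q$ with $\Val^{d}-\eps\le q\le\Val^{d'}+\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $U_i$ and $Y_i$ be the restrictions of $U$ and $Y$ to slot $i$. There are finitely many slots, so
\[\Val^{n,l}=\inf_{U_0,\dots,U_l}\,\sup_{Y_0}\,\inf_{U_{l+1}}\,\sup_{Y_1}\cdots\tau(U,Y).\]
Stretch time by a factor $n$. Slots become definable, $+1$ becomes $+n$, and durations are multiplied by $n$. The right-hand side is then a closed term, and \cref{thm-main} applies.

For the second item, choose $n,l$ with $d\le l/n$ and $(l+1)/n\le d'$. Strategies of latency $d'$ are $(n,l)$-sampled, and $(n,l)$-sampled strategies have latency $d$. Hence $\Val^d\le\Val^{n,l}\le\Val^{d'}$.
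\end{proof}

A \textbf{duration sentence} is built from $\MSO$ formulas and linear inequalities between durations, using $\wedge$, $\vee$, $\exists$ and $\forall$. Its \textbf{$\eps$-relaxation} weakens each inequality by $\eps$, in the style of \cite{GAC12}.

\begin{corollary}\label{cor-appl}
Over bounded time, and for any rational $\eps>0$:
\begin{enumerate}
\item given two automata with rates as in \cref{ex-plant}, one can approximate within $\eps$ the supremum, over the timed words they both accept, of the difference between their optimal costs;
\item given a duration sentence, one can correctly assert either that it is false or that its $\eps$-relaxation is true.
\end{enumerate}
\end{corollary}
\begin{proof}
The first quantity is a closed term. For the second item, assume $\eps<1$. Translate a formula $\psi$ into $[\psi]-1$, an inequality into its slack, and $\wedge,\vee,\exists,\forall$ into $\min,\max,\sup,\inf$, encoding points by singletons. A true sentence has value at least $0$, and a value above $-\eps$ makes the relaxation true.
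\end{proof}

The tolerance in the second item is necessary. Exact equalities can say that a finite set of points is evenly spaced, and hence compare cardinalities, which is undecidable \cite{KR03}.

\section{Interlude: Signals and some useful simplifications}\label{sec-interlude}

\subsection{Reducing to signals}

From now on, intervals have the form $[x,y)$. A \textbf{signal} over a finite alphabet $\Sigma$ is a map $u:[0,|u|)\to\Sigma$ that is constant on each of finitely many intervals partitioning its domain. It may be empty, and it is a \textbf{unit} signal if $|u|=1$. Its \textbf{breakpoints} are the interior points where it changes value. Signals can be concatenated, and $\lambda u$ is $u$ stretched by a factor $\lambda>0$. We identify an interval with the factor it carries.

A \textbf{morphism} is a map $h$ from signals to a finite monoid such that $h(uv)=h(u)h(v)$ and $h(u)$ depends only on the sequence of values of $u$. We always assume that $h(u)$ determines the set of letters occurring in $u$. In particular, it tells whether $u$ is empty or constant. A set of signals is \textbf{regular} if it is recognised by a morphism. Regular sets are effectively closed under Boolean operations. They are also closed under letter-to-letter maps $\pi$, by means of the morphism $u\mapsto\{h(w):\pi(w)=u\}$.

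\begin{lemma}\label{lem-simple}
It suffices to prove \cref{thm-main,thm-few} for terms evaluated on unit signals over alphabets $\{0,1\}^p$, in which $\sup_X$ ranges over an extra component and each $[\psi]$ is the indicator of a regular set.
\end{lemma}
\begin{proof}
As in \cite{ORW09}, replace each predicate $X$ by its $T$ slices $\{z\in[0,1):i+z\in X\}$. This removes $+1$, and $\int X$ becomes a sum of durations.

Next, encode a predicate $X\subseteq[0,1)$ by three Boolean signals $X^1,X^2,X^3$. Membership of $z$ in $X$ is read from $X^2$ if $z$ is $0$ or a breakpoint of $X^3$, and from $X^1$ otherwise. Every predicate has a code, every triple is a code, decoding is definable, and $\int X=\int X^1$.

Finally, encode a point $z$ by the signal $[z,1)$. Atomic formulas are regular, hence so are all formulas.
\end{proof}

We use Simon's factorisation theorem in the following form.

\begin{theorem}[Simon \cite{Simon90}, Colcombet \cite{Col10}]\label{thm-split}
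Let $h$ be a morphism into $S$ and $w$ a signal. One can give each breakpoint of $w$ a level in $\{1,\dots,|S|\}$ so that the following holds. If a set of breakpoints have the same level, with no higher level between them, then the factors between any two of them all have the same idempotent image.
\end{theorem}

Such a labelling is a \textbf{split}. For a factor $X$ of $w$, let $\lev(X)$ be the highest level in its interior, or $0$ if $X$ is constant.

\subsection{Expressions}

\begin{definition}
\textbf{Expressions} are the real functions on signals generated as follows.
\begin{itemize}
\item The length $u\mapsto|u|$ is an expression.
\item Let $g_1,\dots,g_p$ be expressions, $k$ a morphism and $r\ge1$. For each $r$-tuple $\bar s$ of images, let $\Phi_{\bar s}$ be built from rational linear forms by $\min$ and $\max$. The following \textbf{chop}, in which factors may be empty, is an expression:
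\[f(u)=\sup_{u=u_1\cdots u_r}\Phi_{k(u_1),\dots,k(u_r)}\big((g_j(u_i))_{i,j}\big).\]
\item If $g$ is an expression, so is $\pack(g):u\mapsto\sup\sum_i g(I_i)$. The supremum is over \textbf{packings} of $u$, that is, finite families of disjoint intervals $I_i$, called \textbf{blocks}.
\end{itemize}
\end{definition}

Chops give linear combinations, $\min$, $\max$, case distinctions on regular properties, and infima over factorisations. They can also exclude factorisations by a regular condition, by giving them a very low value. Durations are packs. Note that $f=\pack(g)$ is non-negative, at least $g$, monotone under inclusion of intervals, and superadditive: $f(uv)\ge f(u)+f(v)$.

For a morphism $k$, let $k^{[r]}(u)$ be the set of tuples $(k(u_1),\dots,k(u_r))$ with $u=u_1\cdots u_r$. This is again a morphism. If $k^{[r]}(u)=k^{[r]}(u')$, then every factorisation of $u$ into at most $r$ factors can be \textbf{copied} to $u'$ with the same $k$-images. We attach a morphism $h_f$ to each expression. It is arbitrary for the length, it is $(k\times\prod_j h_{g_j})^{[r]}$ for a chop, and it is $h_g^{[3]}$ for $\pack(g)$.

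\begin{lemma}\label{lem-lip}
For each expression $f$ one can compute $C$ such that, for all signals $u,u',x,y$:
\begin{enumerate}
\item $|f(u)|\le C|u|$ and $f(\lambda u)=\lambda f(u)$;
\item $|f(x\cdot\lambda u\cdot y)-f(xuy)|\le C|\lambda-1||u|$;
\item $|f(xuy)-f(xu'y)|\le C(|u|+|u'|)$ if $h_f(u)=h_f(u')$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $f$, noting that each $\Phi_{\bar s}$ is Lipschitz and homogeneous. For the first two items, stretch the factorisation or the packing along with the signal. For the third, in the case of a chop, copy to $u'$ the factorisation induced on $u$. In the case of a pack, drop the blocks inside $u$. At most two other blocks meet $u$, in a prefix and in a suffix, and we copy these to $u'$.
\end{proof}

\section{A regularity theorem for signals}\label{sec-regularity}

Given a morphism $h$ and a penalty $\Gamma\ge1$, we define \textbf{patterns} $t$ and their images $h(t)$. Below, the $\lambda_i$ are positive rationals with sum $1$.
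\begin{itemize}
\item A \textbf{leaf} is the image of some non-empty signal.
\item A \textbf{product} $\lambda_1t_1\cdots\lambda_rt_r$ has image $h(t_1)\cdots h(t_r)$.
\item A \textbf{mixture} $\lambda_1t_1+\dots+\lambda_rt_r$ requires all $t_i$ to have the same idempotent image, which is also its own.
\end{itemize}
Let $h(v)=h(t)$. If $t$ is a leaf, the \textbf{defect} $\partial_t(v)$ is $0$ when $v$ is constant and $|v|$ otherwise. If not, a \textbf{reading} of $v$ is a factorisation $v_1\cdots v_n$ with types $i_1,\dots,i_n$ such that $h(v_j)=h(t_{i_j})$. For a product we require $n=r$ and $i_j=j$. Writing $\ell_i$ for the total length of type $i$, we set
\[\partial_t(v)=\min\Big(|v|,\ \inf_{\text{readings}}\ \sum_j\partial_{t_{i_j}}(v_j)+\Gamma\sum_i\big|\ell_i-\lambda_i|v|\big|\Big).\]
When we write $\partial_t(v)$, it is understood that $h(v)=h(t)$.

\begin{restatable}{theorem}{thmReg}\label{thm-reg}
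Given a finite set $\Fcal$ of expressions and $\xi>0$, one can compute $h$, $\Gamma$, a rational $\beta>0$ and a finite set of patterns with the following property. Every unit signal $w$ has a pattern $t$ in this set such that $\partial_t(w)\le\beta$, and such that every unit signal $v$ with $\partial_t(v)<2\beta$ satisfies $|f(v)-f(w)|\le\xi$ for all $f\in\Fcal$.
\end{restatable}

We may assume that $\Fcal$ is closed under subexpressions. Let $\Pcal$ be the set of packs in $\Fcal$. Let $h$, with values in $S$, be the product of all $h_f$, and let $C\ge1$ be a common constant for \cref{lem-lip}. Constants hidden in $O(\cdot)$ are computable from $\Fcal$ alone. We use a rational $\eta>0$, small enough in terms of $\Fcal$, an integer $D$ to be fixed in \cref{sec-cut}, and
\[\theta=\eta^2,\qquad \delta=\eta^3/(D+1),\qquad \zeta=\delta/\theta=\eta/(D+1).\]

\subsection{Sketches and their variants}

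Consider a signal $B$ divided into \textbf{segments}, each segment into \textbf{windows}, and each window into \textbf{slabs}. The first and last slabs of a window are its \textbf{end slabs}. A \textbf{stretch} is a non-empty union of consecutive slabs.

\begin{definition}
Such a signal $B$ is \textbf{flat} if there are an idempotent $e$ and numbers $c_f\in[0,C]$ for $f\in\Pcal$ such that:
\begin{description}
\item[(F1)] every stretch $R$ has $h(R)=e$ and $\big|f(R)-c_f|R|\big|\le\eta|R|$ for all $f\in\Pcal$;
\item[(F2)] any slabs $P,Q$ of a window $W$ satisfy $|P|\le5|Q|+\theta\,\dist(P,Q)$ and $|P|\le2\theta|W|$;
\item[(F3)] each segment has length at most $\delta|B|$, and so have all the end slabs together;
\item[(F4)] the windows are partitioned into \textbf{classes}, each with a \textbf{representative}. Within a class, the ratios $f(W)/|W|$ differ by at most $\delta$ for each $f\in\Pcal$, and so do the fractions of $W$ covered by end slabs.
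\end{description}
\end{definition}

\begin{definition}
A \textbf{sketch} of height $0$ of a signal $X$ is empty. A sketch of height $j+1$ is a finite family of disjoint flat factors of $X$, together with a sketch of height $j$ of each representative, every flat factor of which lies inside a slab.

A \textbf{variant} $X'$ of $X$ is obtained by replacing each segment $A$ of each flat factor by a signal $A'$ of the same length. This $A'$ is any concatenation of rescaled variants of representatives, provided that the total lengths of the classes in $A$ and in $A'$ differ by at most $\delta|A|$ in $\ell^1$-norm.
\end{definition}

Variants preserve $h$. The counterpart $B'$ of a flat factor $B$ inherits segments, windows and slabs. Its stretches have image $e$, it satisfies (F2), and its end slabs have total length at most $3\delta|B|$. Nothing is assumed about the values of expressions on $B'$.

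\begin{proposition}\label{prop-variant}
If $X'$ is a variant of $X$ for a sketch of height at most $D$, then $|f(X)-f(X')|=O(\eta|X|)$ for all $f\in\Fcal$.
\end{proposition}

The induction needs two stronger statements. Intervals $I\subseteq X$ and $I'\subseteq X'$ are \textbf{$f$-matched} if they coincide outside the flat factors and $h_f(I\cap A)=h_f(I'\cap A')$ for each segment $A$. Put $\Delta(I)=\zeta\sum|B|$, the sum being over the flat factors that meet $I$.

Intervals $I\subseteq B$ and $I'\subseteq B'$ are \textbf{$f$-similar} if $I=aRb$ and $I'=a'R'b'$, where $R,R'$ are stretches, $h_f(a)=h_f(a')$ and $h_f(b)=h_f(b')$. Here $a,a'$ are suffixes of slabs and $b,b'$ are prefixes of slabs, all possibly empty. Let $m(I)$ be the greatest length of a slab meeting $I$.

We prove by induction on $f\in\Fcal$ that, for all sketches of height at most $D$,
\begin{align}
|f(I)-f(I')|&=O\big(\eta|I|+\Delta(I)\big)&&\text{if $I,I'$ are $f$-matched,}\tag{M}\\
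\Big|\frac{f(I)}{|I|}-\frac{f(I')}{|I'|}\Big|&=O\Big(\eta+\frac{m(I)}{|I|}+\frac{m(I')}{|I'|}\Big)&&\text{if $I,I'$ are $f$-similar.}\tag{S}
\end{align}
\Cref{prop-variant} is (M) for $I=X$. For the length function, (S) is trivial, and (M) holds because matched intervals differ only within two segments.

\begin{lemma}
If $g_1,\dots,g_p$ satisfy (M) and (S), so does any chop $f$ built from them.
\end{lemma}
\begin{proof}
For (M), take a factorisation of $I$ and copy it to $I'$ segment by segment. Corresponding factors have the same $k$-image and are $g_j$-matched. Apply (M) to them, and argue symmetrically from $I'$.

For (S), let $\mu=m(I)/|I|+m(I')/|I'|$. We may assume $\mu<1/(10r)$, as the claim is trivial otherwise. Call $a$, $b$ and the slabs of $R$ the pieces of $I$, and likewise for $I'$. Each side has at least $10r$ pieces. Given a factorisation of $I$, mark $a$, $b$, and a piece containing each cut.

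We assign partners in $I'$ to the marked pieces, preserving order, adjacency and non-adjacency. Put each maximal group of adjacent marked pieces at the same relative position in $I'$, with $a$ on $a'$ and $b$ on $b'$. Then shift the inner groups by $O(r)$ pieces to separate them. Relative positions change by $O(\mu)$. Partners have the same $h_f$-image, so the cuts can be copied.

Corresponding factors $I_i,I_i'$ now have the same $k$-image, and their relative lengths differ by $O(\mu)$. If they contain an unmarked slab they are $g_j$-similar, and otherwise both have relative length $O(\mu)$. In both cases $g_j(I_i)/|I|-g_j(I_i')/|I'|=O(\eta+\mu)$. We conclude by homogeneity of $\Phi_{\bar s}$ and by symmetry.
\end{proof}

\subsection{Controlling the accumulation of errors}

An interval $I$ of $B$ or $B'$ is \textbf{crossing} if its interior contains a boundary between two windows. Let $\ends(I)$ be the total length of the slabs adjacent to such boundaries. Every window meeting $I$ has an end slab counted in $\ends(I)$, so (F2) gives
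\begin{equation}\label{eq-cross}
m(I)\le 5\,\ends(I)+\theta|I|.
\end{equation}
Disjoint crossing intervals count disjoint sets of end slabs.

\begin{lemma}\label{lem-pack}
If $g$ satisfies (M) and (S), so does $f=\pack(g)$.
\end{lemma}
\begin{proof}
We show by induction on $j\le D$ that, for sketches of height $j$ and $f$-matched $I,I'$,
\begin{equation}\label{eq-sharp}
|f(I)-f(I')|\le\alpha_j|I|+K'\Delta(I),\qquad\text{where }\alpha_j=K\eta+jK'\zeta.
\end{equation}
This implies (M), since $\alpha_j\le(K+K')\eta$. We may assume $\alpha_j\le1$. The constants hidden in Steps 1 to 4 then depend only on $g$ and $C$, and we choose $K$ and $K'$ larger than all of them.

Height $0$ is trivial. Consider a sketch of height $j+1$, write $\alpha=\alpha_{j+1}$, fix a flat factor $B$, and write $c=c_f$. If $U'$ is a stretch inside a window of $B'$, let $U$ be the stretch at the same position in the rescaled representative. These are matched and $\Delta(U)\le\zeta|U|$, so by induction
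\begin{equation}\label{eq-window}
|f(U)-f(U')|\le\alpha|U|.
\end{equation}
For a stretch $R'$ of $B'$, let $\rf(R')=\sum f(U)$, where $U'$ ranges over the intersections of $R'$ with windows. Let $\mathsf{end}(R')$ be the total length of the end slabs in $R'$.

\medskip\noindent\textbf{Step 1.} \emph{Every interval $J'\subseteq B'$ has $g(J')\le c|J'|+O(\eta|J'|+m(J'))$.}

This is trivial if $J'$ contains no slab. Otherwise write $J'=a'R'b'$. All slabs have the same image, so $a'$ and $b'$ can be copied into the first and last slabs of $B$. This yields $J\subseteq B$ that is $g$-similar to $J'$, with $|J|\ge(1-2\delta)|B|$ and $m(J)\le\delta|B|$. As $g(J)\le f(B)\le(c+\eta)|B|$, the claim follows from (S) for $g$.

\medskip\noindent\textbf{Step 2.} \emph{Every stretch $R'$ of $B'$ satisfies}
\[\rf(R')-\alpha|R'|\ \le\ f(R')\ \le\ \rf(R')+\alpha|R'|+O(\mathsf{end}(R')).\]

The lower bound follows from superadditivity and \eqref{eq-window}. For the upper bound, take a packing of $R'$. Let $\Lambda$ be the total length of its crossing blocks $J'$, and let $\mu=\sum m(J')$. By \eqref{eq-cross}, $\mu\le\theta\Lambda+5\,\mathsf{end}(R')$. By Step 1, the crossing blocks contribute at most $c\Lambda+O(\eta\Lambda+\mu)$.

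In each intersection $U'$ of $R'$ with a window, the crossing blocks cover a prefix and a suffix. Let $V'$ be the least stretch containing what remains, or the empty set if nothing remains. Then $\sum|V'|=|R'|-\Lambda+O(\mu)$. By \eqref{eq-window}, superadditivity and (F1),
\[f(V')\le f(V)+\alpha|V|\le f(U)-(c-\eta)(|U|-|V|)+\alpha|V|.\]
Summing, the packing is worth at most
\[\rf(R')+\alpha(|R'|-\Lambda)+O\big(\eta\Lambda+\mathsf{end}(R')\big).\]
The term $O(\eta\Lambda)$ is at most $\alpha\Lambda$ by the choice of $K$. This is why errors do not add up: time covered by crossing blocks pays $O(\eta)$ \emph{instead of} the inductive error.

\medskip\noindent\textbf{Step 3.} \emph{If intervals $Y\subseteq B$ and $Y'\subseteq B'$ meet the same segments, then $|f(Y)-f(Y')|\le\alpha|Y|+O(\zeta|B|)$.}

Let $Z_+$ be the union of these segments, and let $Z_-$ be $Z_+$ without its first and last segments. Their lengths differ by at most $2\delta|B|$, so we may assume $Z_-$ non-empty. Let $s$ be the sum of $f(W)$ over the windows of $Z_-$. By (F4) and the definition of variants, $\rf(Z'_-)$ and $\rf(Z'_+)$ both equal $s+O(\delta|B|)$. Step 2 and monotonicity give
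\begin{equation}\label{eq-s}
|f(Y')-s|\le\alpha|Y|+O(\delta|B|).
\end{equation}
Since $s\le f(Y)$, it only remains to bound $f(Y)$ from above.

Take a packing of $Y$. Drop the crossing blocks $J$ with $\ends(J)>\theta|J|$. By (F3), their total length is at most $\zeta|B|$. The other crossing blocks have $m(J)\le6\theta|J|$ by \eqref{eq-cross}. There are two cases.
\begin{itemize}
\item One of them has $g(J)\ge(c-2\eta)|J|$. Copy its two ends into the first and last slabs of $Z'_-$. This gives a $g$-similar $J'\subseteq Z'_-$ with $|J'|\ge(1-4\theta)|Z_-|$ and $m(J')\le2\theta|Z_-|$. By (S) for $g$, we have $f(Y')\ge g(J')\ge(c-O(\eta))|Z_-|$. As $f(Y)\le(c+\eta)|Z_+|$, we get $f(Y)\le f(Y')+O(\eta|Y|+\delta|B|)$, which suffices.
\item All of them have $g(J)<(c-2\eta)|J|$. Take the largest stretch inside $J$, of length at least $(1-12\theta)|J|$, and cut it at window boundaries. By (F1), and as $12C\theta\le\eta$, the $f$-values of the parts add up to at least $g(J)$. Replace each $J$ by its parts. All intervals now lie inside windows of $Z_+$. By superadditivity within each window, the packing is worth at most $s+O(\zeta|B|)$, and we conclude by \eqref{eq-s}.
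\end{itemize}

\noindent\textbf{Step 4.} \emph{Inequality \eqref{eq-sharp} holds for height $j+1$.}

Take a packing of $I$, and call a block \emph{outer} if it is not contained in a flat factor. In a flat factor $B$, the outer blocks cover a prefix and a suffix, and leave an interval $Y_B$ of $I\cap B$. They cut each $I\cap A$ into at most three parts, which we copy to $I'\cap A'$. We obtain disjoint blocks of $I'$ that are $g$-matched with the outer blocks, and remainders $Y'_B$ that meet the same segments as $Y_B$.

Apply (M) for $g$ to the outer blocks $J$, and Step 3 to the remainders. Each flat factor meets at most two outer blocks, so the total error is
\[O\Big(\eta\sum|J|\Big)+\alpha\sum|Y_B|+O(\Delta(I))\le\alpha|I|+K'\Delta(I).\]
Packings of $I'$ are treated symmetrically.

\medskip
It remains to prove (S). For a stretch $R'$, (F1) gives $\rf(R')=c|R'|+O(\eta|R'|)$, and (F2) gives $\mathsf{end}(R')\le4\theta|R'|+2m(R')$. By Step 2, $f(R')=c|R'|+O(\eta|R'|+m(R'))$. By monotonicity, this estimate extends to all intervals of $B'$. By (F1), it also holds in $B$.
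\end{proof}

\subsection{Cutting a signal}\label{sec-cut}

Fix a signal $w$ and a split of $w$ for $h$. Define the \textbf{energy} of a non-empty factor $J$ as
\[E(J)=|J|\Big(\lev(J)+\sum_{f\in\Pcal}\Psi\big(f(J)/|J|\big)\Big),\qquad \Psi(y)=2Cy-y^2.\]
Then $0\le E(J)\le E_0|J|$ with $E_0=|S|+C^2|\Pcal|$. Let $X=J_1\cdots J_n$ and $c_f=f(X)/|X|$. We have $\Psi(c)-\Psi(y)=2(C-c)(c-y)+(c-y)^2$, so superadditivity gives
\begin{equation}\label{eq-energy}
E(X)-\sum_iE(J_i)\ \ge\ \sum_i|J_i|\Big(\lev(X)-\lev(J_i)+\sum_{f\in\Pcal}\big(c_f-f(J_i)/|J_i|\big)^2\Big).
\end{equation}
In particular, cutting never increases the total energy. Put $\kappa=\theta/24$ and $\gamma=\eta^2\kappa/15$.

\begin{lemma}\label{lem-cut}
Every non-constant factor $X$ of $w$ can be written $P_0\cdots P_n$ so that:
\begin{enumerate}
\item taken as slabs, $P_1,\dots,P_{n-1}$ satisfy (F1), and any two of them satisfy $|P|\le5|Q|+\theta\,\dist(P,Q)$;
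\item each $P_i$ can be cut into at most $35$ \textbf{cells}, so that the total energy of all cells is at most $E(X)-\gamma|X|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an interval $J\subseteq X$ \emph{bad} if $\lev(J)<\lev(X)$, or if $\big|f(J)-c_f|J|\big|>\eta|J|$ for some $f\in\Pcal$. Define
\[\varphi(z)=\sup_{J\text{ bad}}\big(|J|-\kappa\,\dist(z,J)\big).\]
This function is $\kappa$-Lipschitz. It is bounded away from $0$, because the maximal constant intervals are bad. An interval that starts at $z$ and is longer than $\varphi(z)$ is not bad.

Let $x_0=0$. As long as $x_i+4\varphi(x_i)\le|X|$, the interval $[x_i+\varphi(x_i),x_i+4\varphi(x_i))$ is not bad. Its interior therefore contains a breakpoint of level $\lev(X)$, which we take as $x_{i+1}$. When the process stops at $x_n$, put $x_{n+1}=|X|$, and let $P_i=[x_i,x_{i+1})$. Then $|P_i|\le4\varphi(x_i)$ for all $i$, and $|P_i|>\varphi(x_i)$ for $i<n$.

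No stretch is bad, so (F1) follows from \cref{thm-split}. For slabs $P,Q$, the Lipschitz property gives $|P|\le4|Q|+4\kappa(|P|+|Q|+\dist(P,Q))$. This proves the first item.

For each $i$, choose a bad $J_i$ with $|J_i|-\kappa\,\dist(x_i,J_i)\ge\varphi(x_i)/2$. Then $|P_i|\le8|J_i|$ and $\dist(x_i,J_i)\le|J_i|/\kappa$. Hence $P_i$ lies in the interval of length $5|J_i|/\kappa$ concentric with $J_i$. These larger intervals cover $X$. By Vitali's covering lemma, some disjoint subfamily of them has total length at least $|X|/3$. The corresponding $J_i$ are disjoint and have total length at least $\kappa|X|/15$.

Cut the $P_j$ at the endpoints of these $J_i$. By \eqref{eq-energy}, cutting $X$ at these endpoints alone already lowers the energy by $\gamma|X|$. Finally, suppose that $J_i$ meets $P_j$ at $z$. Then $\varphi(z)\le3|J_i|$ and $|P_j|\le4\varphi(z)+4\kappa|P_j|$, so $|P_j|\le15|J_i|$. Thus at most $17$ of the chosen intervals meet $P_j$, which is cut into at most $35$ cells.
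\end{proof}

Let $w$ be the only cell of generation $0$. The cells of generation $i+1$ are obtained by applying \cref{lem-cut} to the non-constant cells of generation $i$. We now fix
\[D=\lceil E_0/(\gamma\eta)\rceil,\]
which does not depend on $\delta$. The total length of the non-constant cells does not increase with the generation, and each generation consumes $\gamma$ times that length in energy. Hence \emph{the non-constant cells of generation $D$ have total length at most $\eta|w|$}.

\subsection{Combining sketches and patterns}

\thmReg*

\begin{proof}
Let $\Gamma=2/\delta$, $\rho=\eta/(3D\Gamma)$ and $\beta=3\eta$. Going from generation $D$ back to generation $0$, we give each cell $X$ of generation $i$ a sketch of height $D-i$ and a pattern. The weights of a pattern are always the true relative lengths, rounded to a fixed finite $\rho$-net for the $\ell^1$-norm. If $X$ is constant or $i=D$, its sketch is empty and its pattern is the leaf $h(X)$. Otherwise we proceed as follows.

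\medskip\noindent\textbf{Windows.} Group the slabs of $X$ into windows of $N=\lceil5/\delta^2\rceil$ consecutive slabs, leaving fewer than $N$ slabs out at each end. One of the $N$ possible offsets gives end slabs of total length at most $2|X|/N$, and we choose it. Comparing any slab with the shortest slab of its window proves (F2).

The pattern of a window is the product of the patterns of its at most $35N$ cells. Its sketch is the union of their sketches.

\medskip\noindent\textbf{Flat factors.} For $1\le j\le\lceil4/\delta^2\rceil$, let $\omega_j=\delta^22^{-j}$, and let $n_j$ be the number of windows longer than $\omega_j|X|$. Summing a geometric series for each window gives $\sum_jn_j\omega_j\le2$. So we can fix $j$ with $(n_j+1)\omega_j\le\delta^2$. The other windows are \emph{short}, and they form at most $n_j+1$ maximal sequences.

\emph{Discard} a sequence if it is shorter than $3\omega_j|X|/\delta$, or if end slabs cover more than a fraction $\delta$ of it. The discarded length is at most $3\delta|X|+\delta|X|$. Divide each remaining sequence into segments of length between $\omega_j|X|$ and $3\omega_j|X|$. This ensures (F3).

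Put two windows of a sequence in the same class if they have the same pattern and the ratios in (F4) agree after rounding down to multiples of $\delta$. Choose representatives arbitrarily. The remaining sequences are now flat.

\medskip\noindent\textbf{The sketch and the pattern.} The cell $X$ is a concatenation of segments, discarded sequences, and cells of generation $i+1$ outside the short windows. Its sketch consists of the flat factors just built and those of these cells. Its pattern is the product of the patterns of these items. Here a discarded sequence gets a leaf, and a segment gets the mixture of the patterns of the classes occurring in it.

The number of items in a product is computably bounded. By induction, so are the number of classes and the number of patterns. The pattern $t$ of $w$ has height at most $3D$. Read $w$ along its own decomposition. Non-constant leaves contribute at most $\eta+4D\delta\le2\eta$, and rounding contributes at most $3D\Gamma\rho=\eta$. Hence $\partial_t(w)\le\beta$.

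\medskip\noindent\textbf{Signals of small defect.} Let $d(u,u')$ be the supremum of $|f(xuy)-f(xu'y)|$ over $f\in\Fcal$ and signals $x,y$. This pseudometric is subadditive under concatenation. Let $Y$ be a cell, window, segment or discarded sequence, whose pattern $t'$ has height $n$. A variant of a segment means an admissible replacement for it, and a leaf is its own only variant. We claim that if $\partial_{t'}(v)<b$, then some variant $Y'$ of $Y$, rescaled to length $|v|$, satisfies
\[d(v,Y')\le2Cb+Cn\rho|v|.\]

If $b>|v|$, any variant will do, by \cref{lem-lip}(3). If not, and $t'$ is a leaf, then $v$ is a rescaling of the constant signal $Y$. In the remaining cases, take a reading of value below $b$.
\begin{itemize}
\item For a product, replace each factor by a rescaled variant of the corresponding item, using induction. Then rescale the factors to their proportions in $Y$. By \cref{lem-lip}(2), this last step costs at most $C\sum_i\big|\ell_i-\lambda_i|v|\big|+C\rho|v|$.
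\item For a mixture, replace each factor by a rescaled variant of the representative of its class, using induction. As $b\le|v|$, we have $\sum_i\big|\ell_i-\lambda_i|v|\big|\le\delta|v|/2$. Since also $\rho\le\delta/2$, the proportions are admissible.
\end{itemize}
This proves the claim. So a unit signal $v$ with $\partial_t(v)<2\beta$ is within $O(\eta)$ of a variant of $w$. By \cref{prop-variant}, $|f(v)-f(w)|=O(\eta)$, which is at most $\xi$ for a computable choice of $\eta$.
\end{proof}

\section{Eliminating quantifiers}\label{sec-quantifiers}

Let $k$ be a morphism into a monoid $S$. An \textbf{annotated} signal carries a split for $k$ in an extra component. This component changes only at breakpoints of the signal, where it gives their levels. Annotated signals form a regular set that is closed under factors, and every signal has an annotation.

A function $F$ on a regular set of annotated signals is \textbf{tame} if, for each $\eps>0$, one can compute an expression $f$ with $|F(u)-f(u)|\le\eps|u|$ on that set. Chops and packs of tame functions are tame, with factors restricted to the appropriate domains.

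\subsection{Iteration}

Blocks in a packing are chosen independently, whereas the factors of a reading must fit together. The next lemma bridges this gap.

\begin{lemma}\label{lem-iter}
Let $L$ be a set of non-empty signals that is recognised by $k$ and closed under concatenation. If $g$ is tame on $L$, then so is
\[g^+(u)=\sup\Big\{\sum_ig(u_i): u=u_1\cdots u_n,\ u_i\in L\Big\}.\]
\end{lemma}
\begin{proof}
Adding a multiple of the length, we may assume $0\le g(u)\le C|u|$. We prove by induction on $j$ that $g^+$ is tame on signals with $\lev(u)\le j$. On constant signals, $g^+=g$ by homogeneity.

Let $j\ge1$, and call the breakpoints of level $j$ \emph{anchors}. Let $\hat g(v)$ be $g^+(v)$ if $\lev(v)<j$, and $g(v)$ otherwise. Let $g_1(v)$ be the supremum of $\sum\hat g(v_i)$ over factorisations of $v$ into at most seven factors in $L$. Then $g_1$ is tame and $g_1\le g^+$.

Given a factorisation of $u$, merge two consecutive factors whenever their union has no anchor in its interior. Then group the factors by four, with up to seven in the last group. Unless there is a single group, we obtain $u=v_1\cdots v_n$ in which each $v_i\in L$ has at least two interior anchors. Moreover, $\sum g_1(v_i)$ is at least the value of the original factorisation.

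For a factor $v$ with at least two interior anchors, let $\inn(v)$ be the image of its prefix up to the second anchor. Let $\out(v)$ be the image of its suffix from the last anchor but one. Within $u$, these depend only on the left and on the right endpoint of $v$, respectively. By \cref{thm-split}, $k(v)=\inn(v)\,\out(v)$.

Let $P_i=\{\inn(v_l):l\le i\}$ and $Q_i=\{\out(v_l):l\ge i\}$. Since $L$ is closed under concatenation, $P_iQ_i\subseteq k(L)$. Both sequences are monotone, so the $v_i$ fall into at most $2|S|$ \emph{phases} on which $(P_i,Q_i)$ is constant.

Fix $N\ge3$ and a pair $(P,Q)$ with $PQ\subseteq k(L)$. Call $v$ \emph{good} if it has at least two interior anchors, $\inn(v)\in P$ and $\out(v)\in Q$. This is a regular condition, and good factors are in $L$. Let $g_2(v)$ be the supremum of $\sum_{1<i<N}g_1(v_i)$ over factorisations of $v$ into $N$ good factors, or $0$ if there is none. Let $g_3=\pack(g_2)$, which is tame.

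If $y$ is good, then $g_3(y)\le g^+(y)$. Indeed, take a packing of $y$, factorise its blocks, and keep only their $N-2$ inner factors. Each gap that remains begins where a good factor begins, ends where a good factor ends, and contains a good factor. So it is good, and we have a factorisation of $y$ over $L$.

Conversely, cut a phase into blocks of $N$ consecutive $v_i$, leaving fewer than $N$ out at each end. For some offset, the first and last factors of the blocks cover at most a fraction $2/N$ of the phase. The union $y$ of the blocks is good, and $g_3(y)$ accounts for all their other factors.

Consider therefore the chop over factorisations of $u$ into at most $4|S|N$ factors in $L$. Each factor is valued by $g_1$, or by the function $g_3$ of a pair for which it is good. This chop is tame and lies between $g^+(u)-2C|u|/N$ and $g^+(u)$.
\end{proof}

\subsection{Colouring a signal along a pattern}

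Let $\pi:\Sigma'\to\Sigma$ be a map between alphabets, and consider patterns for a morphism $h$ over $\Sigma'$. Let $L_t=\pi(h^{-1}(h(t)))$, and let $k$ recognise all these sets. For $u\in L_t$, put
\[\partial^\pi_t(u)=\inf\{\partial_t(w):\pi(w)=u\}.\]

\begin{lemma}\label{lem-defect}
For every pattern $t$, the function $\partial^\pi_t$ is tame on $L_t$.
\end{lemma}
\begin{proof}
Factors of $u$ can be lifted to $\Sigma'$ independently. So $\partial^\pi_t$ obeys the same recursion as $\partial_t$, with the condition $u_j\in L_{t_{i_j}}$ on readings. For a leaf it is $0$ or the length, and for a product it is a chop of tame functions.

Let $t=\lambda_1t_1+\dots+\lambda_rt_r$. All $L_{t_i}$ are equal to $L=L_t$, which is closed under concatenation. For $v\in L$, let $Z(v)\subseteq\mathbb R^{r+1}$ be the set of vectors $(z_0,\dots,z_r)$ given by readings of $v$. Here $z_0$ is the sum of the projected defects of the factors, and $z_i$ is the total length of type $i$. We must show that $F(u)=\inf_{z\in Z(u)}\phi(z)$ is tame, where
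\[\phi(z)=z_0+\Gamma\sum_i\big|z_i-\lambda_i|u|\big|=\max_{y\in[-\Gamma,\Gamma]^r}\Big(z_0+\sum_iy_i(z_i-\lambda_i|u|)\Big).\]
For rational $y$, the function $G_y(v)=\inf_{z\in Z(v)}(z_0+\sum_iy_iz_i)$ is tame. This follows from \cref{lem-iter} applied to $v\mapsto-\min_i(\partial^\pi_{t_i}(v)+y_i|v|)$.

Fix $N$. Consider factorisations of $u$ into at most $2N+1$ parts $u_j\in L$, each declared either \emph{multiple} or \emph{single} with a type $i_j$. Let $F_N(u)$ be the infimum over them of
\begin{multline*}
\max_{y}\Big(\sum_{\text{single}}\big(\partial^\pi_{t_{i_j}}(u_j)+y_{i_j}|u_j|\big)+\sum_{\text{multiple}}G_y(u_j)-\sum_iy_i\lambda_i|u|\Big)\\
+3\Gamma\sum_{\text{multiple}}\max\big(0,|u_j|-|u|/N\big).
\end{multline*}
Restricting $y$ to a fine rational grid shows that $F_N$ is tame. The factors of any reading can be grouped greedily into at most $2N+1$ parts, each of which is a single factor or has length at most $|u|/N$. Hence $F_N\le F$.

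Conversely, fix a factorisation into parts. Let $Z_j$ be $Z(u_j)$ for a multiple part, and the one corresponding vector for a single part. By the minimax theorem, the maximum over $y$ above is the infimum of $\phi$ on the convex hull of $\sum_jZ_j$. By the Shapley--Folkman lemma \cite{Starr69}, each point of this hull is a sum of points $z^j\in\operatorname{conv}Z_j$, all but $r+1$ of which lie in $Z_j$. Replacing an exceptional $z^j$ by any point of $Z_j$ changes $\phi$ by at most $3\Gamma|u_j|$, and the resulting sum is in $Z(u)$. Therefore $F(u)\le F_N(u)+3\Gamma(r+1)|u|/N$. As $N$ is arbitrary, $F$ is tame.
\end{proof}

\subsection{Computing the value of a term}

We work in the setting of \cref{lem-simple}.

\begin{proposition}\label{prop-det}
Given terms $\tau_1,\dots,\tau_p$ over $\Sigma$ and $\eps>0$, one can compute a map $\pi:\Sigma'\to\Sigma$, a regular set $\Vcal$ over $\Sigma'$ that projects onto all signals, a finite set $\Fcal$ of expressions and $\xi>0$ with the following property. If unit signals $v,w\in\Vcal$ agree within $\xi$ on $\Fcal$, then $\pi(v)$ and $\pi(w)$ agree within $\eps$ on each $\tau_i$.
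\end{proposition}
\begin{proof}
Data for several terms can be combined by juxtaposing the extra information in the alphabets. So it suffices to treat one term, by induction. On unit signals, durations and regular indicators are expressions, the latter after multiplication by the length. Sums, multiples and maxima are Lipschitz operations.

Let $\tau=\sup_X\tau_0$, and take data $\pi_0,\Vcal_0,\Fcal_0,\xi_0$ for $\tau_0$ and $\eps$. We may assume that $\xi_0<1$ and that $\Fcal_0$ contains the indicator of $\Vcal_0$. Apply \cref{thm-reg} to $\Fcal_0$ and $\xi_0$. Let $\Pi$ be $\pi_0$ followed by the erasure of $X$.

Let $\Vcal$ be the set of annotated signals used in \cref{lem-defect} for $\Pi$. For each of the finitely many patterns $t$, put in $\Fcal$ the indicator of $L_t$ and an expression within $\beta/4$ of $\partial^\Pi_t$. Let $\xi=\min(\beta/4,1/2)$.

Suppose that annotations of $u$ and $u'$ agree within $\xi$ on $\Fcal$. Take any $X$, lift $(u,X)$ to some $w\in\Vcal_0$, and let $t$ be the pattern of $w$. Then $\partial^\Pi_t(u)\le\beta$, so $u'\in L_t$ and $\partial^\Pi_t(u')<2\beta$. Hence some $v$ with $\Pi(v)=u'$ has $\partial_t(v)<2\beta$. It agrees with $w$ within $\xi_0$ on $\Fcal_0$, and in particular $v\in\Vcal_0$. Thus $\tau(u')\ge\tau_0(\pi_0(v))\ge\tau_0(u,X)-\eps$. We conclude by symmetry.
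\end{proof}

\thmFew*

\begin{proof}
Take the data of \cref{prop-det}, with $\xi<1$ and the indicator of $\Vcal$ in $\Fcal$, and apply \cref{thm-reg}. Associate a unit signal $w_t$ with each pattern. For a leaf, fix any signal with that image. For a product or a mixture, concatenate the signals $\lambda_iw_{t_i}$.

Let $b(t)\in[0,1]$ be the total length of the non-constant leaves in $w_t$. Then $\partial_t(w_t)\le b(t)$. Since $\Gamma\ge1$, an immediate induction gives $\partial_t(w)\ge b(t)|w|$ for every $w$.

Lift a given assignment to $w\in\Vcal$, with pattern $t$. We have $\partial_t(w_t)\le\partial_t(w)\le\beta$. So $w_t$ lies in $\Vcal$, and $\pi(w_t)$ agrees with $\pi(w)$ within $\eps$ on each term. There are finitely many $w_t$, which gives $N$.
\end{proof}

\thmMain*

\begin{proof}
Let $\chi$ be an increasing piecewise-linear bijection of $[0,1)$. Composing with $\chi$ preserves regular properties, permutes signals, and changes durations by at most $\int|\chi'-1|$. By induction on $\tau$, we can thus compute $C_\tau$ such that
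\begin{equation}\label{eq-warp}
|\tau(u)-\tau(u\circ\chi)|\le C_\tau\textstyle\int|\chi'-1|.
\end{equation}

We show by induction that $\tau(u)$ is approximable for every unit signal $u$ with rational breakpoints. The only non-trivial case is $\tau=\sup_X\tau_0$. Let $u$ have $n$ maximal constant intervals, and name them by fresh variables $Y_1,\dots,Y_n$. Let $\psi$ say that the $Y_i$ are consecutive non-empty intervals covering $[0,1)$, on which the free variables take the $n$ successive values of $u$.

Apply \cref{thm-few} to $\tau_0$, $[\psi]$ and the $\int Y_i$, with error $\eps'<1$. From any $X$ we obtain an assignment with computably few breakpoints, in which $\psi$ still holds and each $\int Y_i$ has changed by at most $\eps'$. A time change that is linear on each $Y_i$ restores $u$. By \eqref{eq-warp}, the total change in $\tau_0$ is at most $(1+nC_{\tau_0})\eps'$.

Up to this error, we may therefore restrict $X$ to a known number of breakpoints. This leaves finitely many sequences of values for $(u,X)$. For each of them, \eqref{eq-warp} shows that $\tau_0$ is Lipschitz in the lengths of the constant intervals. It now suffices to approximate $\tau_0$ on a finite rational net of such lengths, which is possible by induction.
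\end{proof}

\paragraph*{Complexity analysis.}
The number of patterns in \cref{thm-reg} is bounded by a tower of exponentials whose height grows with $D$, and the construction is repeated for each quantifier. We have not tried to optimise it. No elementary algorithm exists, even for a fixed $\eps<1/2$: approximating $[\psi]$ decides $\psi$, and $\MSO$ is non-elementary over bounded time \cite{ORW09}.

\end{document}
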